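\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sV}{\mathscr{V}}
\newcommand\A[1]{{\textstyle\bigwedge^{#1}}}
\newcommand\Supp{\operatorname{Supp}}
\newcommand\codim{\operatorname{codim}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Q}[Thm]{Question}
\newtheorem{problem}[Thm]{Problem}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

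\begin{document}

\title[The linear strand of secant varieties]{The exact length of the linear strand of secant varieties in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the length of the linear strand of every secant variety of a smooth projective variety of any dimension, embedded in large degree. Let $L=dH+P$ with $H$ ample and $d\gg0$. We prove that the linear strand of the $k$-th secant variety has length exactly $\max\{h^0(A)+h^0(L-A)\}-2k-3$, where $A$ runs over the line bundles such that $A$ and $L-A$ both have at least $k+2$ sections. In other words, no linear syzygy is longer than those of catalecticant minors. For curves this is the gonality sequence conjecture of Choe--Kwak, proved by Choe--Kwak--Park.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in the study of syzygies is that long linear syzygies should have a determinantal origin. Green and Lazarsfeld \cite[Appendix]{Green} produced linear syzygies from any decomposition of the hyperplane bundle into two moving parts. The gonality theorem of Ein--Lazarsfeld \cite{EL2} and Rathmann \cite{Rathmann} says that a curve of large degree has no longer ones. Choe and Kwak \cite{CK} predicted the same for all secant varieties of the curve, and Choe, Kwak and Park \cite{CKP} confirmed this. In this paper, we prove it for all secant varieties of smooth projective varieties of arbitrary dimension.

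\medskip

The ground field $\kk$ is algebraically closed of characteristic zero, and line bundles are written additively. Let $X\subseteq\nP H^0(X,L)=\nP^r$ be a smooth projective variety of dimension $n$. Its \emph{$k$-th secant variety} $\Sigma_k$ is the closure of the union of the $k$-planes spanned by $k+1$ points of $X$. With $S$ the coordinate ring of $\nP^r$, put
$$
K_{p,q}(\Sigma_k):=\operatorname{Tor}^S_p(S/I(\Sigma_k),\kk)_{p+q}.
$$
The ideal $I(\Sigma_k)$ contains no nonzero form of degree at most $k+1$. Thus the groups $K_{p,k+1}(\Sigma_k)$ make up the \emph{linear strand} of its minimal free resolution. They are nonzero precisely in an interval $1\le p\le p_k(L)$, and the problem is to find the length $p_k(L)$.

\medskip

For a curve of genus at least two and $\deg L\gg0$, \cite[Theorem 1.1]{CKP} gives $p_k(L)=r-k-d_{k+1}$, where $d_{k+1}$ is the least degree of a linear series of dimension $k+1$. The proof rests on the description of the singularities of $\Sigma_k$ by Ein--Niu--Park \cite{ENP}, and on the fact that $r-p_k(L)$ stays bounded as $L$ grows.

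Neither ingredient is available in general. Choi--Lacini--Park--Sheridan \cite{CLPS} extended the results of \cite{ENP} to the cases $n\le2$ and $k\le2$, and gave evidence that they fail when both $n$ and $k$ are large. Their theorems on the syzygies of $\Sigma_k$ concern a fixed number of initial steps of the resolution. Moreover, already for $k=0$, the difference $r-p_0(dH)$ grows like $d^{n-1}$ by the work of Ein--Lazarsfeld \cite{EL1} and Park \cite{Park}. The higher dimensional gonality theorems of \cite{Agostini}, \cite{CLPS} and \cite{ELY} treat groups $K_{p,1}(X,B;L)$ with $p$ fixed, so they do not reach the end of the linear strand.

\medskip

A decomposition $L=A+(L-A)$ gives a matrix of linear forms of rank one along $X$, whose $(k+2)$-minors vanish on $\Sigma_k$. Sidman and Vermeire \cite{SV} used these minors to bound $p_k(L)$ from below. Our main result is that the best such bound is an equality.

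\begin{Thm}\label{main}
Let $X$ be a smooth projective variety of dimension $n\ge2$, let $H$ be an ample line bundle and $P$ any line bundle on $X$, and put $L_d:=dH+P$. Fix an integer $k\ge0$. If $d$ is sufficiently large, then the $k$-th secant variety $\Sigma_k$ of $X\subseteq\nP H^0(X,L_d)$ satisfies
$$
K_{p,k+1}(\Sigma_k)\ne0~~\Longleftrightarrow~~1\le p\le\max_A\big\{h^0(A)+h^0(L_d-A)\big\}-2k-3,
$$
where $A$ runs over the line bundles with $h^0(A)\ge k+2$ and $h^0(L_d-A)\ge k+2$. The maximum is attained by a line bundle $A$ whose degree $A\cdot H^{n-1}$ is least among those with $h^0(A)\ge k+2$.
\end{Thm}

For a curve, the right-hand side is the number $r-k-d_{k+1}$ above. We need no information on the singularities of $\Sigma_k$ or of Hilbert schemes of points, and the minors are not required to cut out $\Sigma_k$. The theorem shows that $r-p_k(L_d)$ is eventually a polynomial in $d$ and identifies all of its coefficients. The leading ones recover the gonality sequence of $(X,H)$; see Corollary \ref{cor}. For the Veronese embedding of $\nP^n$ of degree $d\gg0$, we get
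$$
p_k=\binom{n+a}{n}+\binom{n+d-a}{n}-2k-3,\qquad a:=\min\Big\{j~\Big|~\binom{n+j}{n}\ge k+2\Big\}.
$$

The nonvanishing half of Theorem \ref{main} is an explicit construction. The vanishing half has three steps.

\subsection*{Degeneration}
We regard a syzygy as a $(k+2)$-linear map with values in an exterior algebra, and call $s=r-p-k$ its weight. Repeated degeneration to the normal cone of generic divisors breaks $X$ into a tree of complete intersections, among which the weight is distributed. Green's vanishing theorem shows that the limit syzygy survives on every piece.

\subsection*{Localization}
In the end, the only pieces of large degree are curves. Serre vanishing on their symmetric products produces a divisor $D$ on $X$ with $h^0(D)\ge k+2$. The weight of a piece $Z$ can fall short of the dimension of the span of $D\cap Z$ only if $k+2$ sections of $\sO_X(D)$ have base points on $Z$. This determines $p_k(L_d)$ up to a bounded error.

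\subsection*{The constant term}
If the curves are generic with respect to $D$, then the base points impose independent conditions on $|D|$, and the exact bound follows. But $D$ is found only after the curves have been chosen. We show that $D$ can be taken independent of the relevant curves, since otherwise a nonzero polynomial in their equations would vanish to an order exceeding its degree.

\medskip

Several tools are borrowed. Comparing Koszul cohomology with that of a fixed divisor is the basis of \cite{EL1}. The passage to symmetric products comes from Voisin \cite{Voisin} and from \cite{EL2} and \cite{CKP}. The extension of pencils by Bogomolov's inequality is the method of Reider, Lazarsfeld \cite{Lazarsfeld} and Paoletti \cite{Paoletti}.

\medskip

Section \ref{secgon} compares linear series on $X$ with those on its complete intersection curves. Sections \ref{secdeg} and \ref{secsym} carry out the degeneration and the localization. Theorem \ref{main} is proved in Section \ref{secproof}, and Section \ref{secq} contains examples and questions.

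\section{Gonality Sequences and Complete Intersections}\label{secgon}

In this section, we fix notation and prove three lemmas on divisors of small degree. Degrees of subvarieties are taken with respect to $H$, and $h:=H^n$.

\begin{Def}
The \emph{gonality sequence} of $(X,H)$ consists of the integers
$$
d_q(X,H):=\min\{A\cdot H^{n-1}\mid h^0(X,A)\ge q+1\}\qquad(q\ge1).
$$
\end{Def}

We extend scalars to an algebraically closed field $\Omega$ of infinite transcendence degree over $\kk$. By specialization, this changes neither side of Theorem \ref{main}. All subfields $\FF\subseteq\Omega$ considered below have finite transcendence degree over $\kk$. Put
$$
m:=k+2,\qquad\gamma:=d_{k+1}(X,H).
$$
Let $\sD$ be the set of effective divisors $D$ of degree $\gamma$ with $h^0(D)\ge m$. It is a bounded family. So there are integers $\eta,\rho$ such that each $D\in\sD$ has $h^0(D)\le\eta$ and is defined over a field of transcendence degree at most $\rho$ over $\kk$. There are finitely many polynomials $\chi_D(d):=\chi(D,L_d|_D)$ with $D\in\sD$. We write $\chi_*$ for the one which is smallest for $d\gg0$.

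\medskip

Fix a large integer $M$, depending only on $X,H,k$. We require that $Mh>8\gamma$, that $MH$ separates all finite subschemes of length at most $\eta$, and that Lemmas \ref{proper} and \ref{extension} hold. Sections $u_i\in H^0(X,MH)$ are \emph{generic over $\FF$} if all their coefficients in a $\kk$-basis are algebraically independent over $\FF$. A \emph{generic complete intersection} is the zero locus $Z$ of $c\le n-1$ sections that are generic over $\kk$. It is smooth and irreducible. If $c=n-1$, we call it a \emph{generic curve}.

\begin{Lem}\label{proper}
Let $Z$ be a generic complete intersection of codimension $c$. Then every subvariety $R\subseteq X$ of degree at most $3\gamma^2$ satisfies $\dim(R\cap Z)\le\max\{\dim R-c,0\}$.
\end{Lem}

\begin{proof}
Such an $R$ is defined over a field of transcendence degree at most some $\rho'$ independent of $M$. Take $M$ so large that $MH$ separates any $\rho'+1$ points. If $u_i$ vanished on a positive dimensional component of $R\cap\{u_1=\cdots=u_{i-1}=0\}$, it would satisfy $\rho'+1$ independent linear conditions over the algebraic closure of $\kk(R,u_1,\ldots,u_{i-1})$. This contradicts genericity.
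\end{proof}

Put $\nabla f(d):=f(d)-f(d-M)$. For $d\gg0$, uniformly in $Z$ and $D\in\sD$, the space $H^0(X,L_d)$ surjects onto $H^0(Z,L_d)$ and $H^0(D\cap Z,L_d)$, and
\begin{equation}\label{hilb}
h^0(D\cap Z,L_d)=\nabla^c\chi_D(d)\sim\gamma M^c\frac{d^{\,n-1-c}}{(n-1-c)!}.
\end{equation}
For a generic curve this number is $\delta:=\gamma M^{n-1}$.

\begin{Lem}\label{extension}
Let $D_0$ be an effective divisor of degree at most $\delta$ on a generic curve $C$. Each rational function $f\in H^0(C,\sO_C(D_0))$ is the restriction of a unique rational function $\tilde f$ on $X$ whose polar divisor has degree at most $\gamma$, and $f\mapsto\tilde f$ is linear. If $h^0(D_0)\ge m$, then the least effective divisor $\tilde D_0$ bounding the poles of all $\tilde f$ belongs to $\sD$. It is defined over any algebraically closed field over which $C$ and $D_0$ are defined.
\end{Lem}

\begin{proof}
Let $Y\subset Z$ be generic complete intersections of codimensions $c+1$ and $c$. Let $f=f_1/f_0$ be a nonconstant function on $Y$, where $f_0,f_1\in H^0(Y,B)$ have no common divisor and $b:=\deg B\le2\gamma M^{c+1}$. The kernel $F$ of $(f_0,f_1)\colon\sO_Z^2\to B$ is reflexive of rank two, $c_1(F)=-Y$, and $c_2(F)$ has degree $b$. Since $M^{c+2}h>4b$, Bogomolov's inequality \cite[Theorem 7.3.1]{HL} gives a saturated subsheaf $\sO_Z(-A)\subseteq F$ with $a:=\deg A<M^{c+1}h/2$. Computing $c_2(F)$ and using the Hodge index theorem, we find
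$$
b\ge\deg\big(A\cdot(Y-A)\big)\ge a\Big(M-\frac{a}{M^ch}\Big)\ge\frac{aM}{2}.
$$
Hence $a\le4\gamma M^c$, and then $a\le b/(M-4\gamma/h)$. The inclusion of $\sO_Z(-A)$ is a pair of sections $s_0,s_1$ of $A$ with $s_0f_0+s_1f_1=0$ on $Y$. A nonzero section of $A$ does not vanish on $Y$, because $a<\deg Y$. So $-s_0/s_1$ extends $f$ to $Z$.

Applying this $n-1$ times, we extend a function on $C$ with at most $\delta$ poles to a function on $X$ of polar degree at most $\gamma(1-4\gamma/hM)^{1-n}$. This is less than $\gamma+1$ for large $M$. By Lemma \ref{proper}, a function of polar degree at most $3\gamma$ is defined at the generic point of $C$, and it is zero if it vanishes there. This gives uniqueness and linearity. The divisor $\tilde D_0$ is the polar divisor of a general $\tilde f$, so its degree is at most $\gamma$. When $h^0(D_0)\ge m$, equality holds by the definition of $\gamma$. The last assertion follows from uniqueness.
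\end{proof}

\begin{Lem}\label{position}
Let $D\in\sD$, and let $C_i=S_i\cap\{u_i=0\}$ be finitely many generic curves, where the $S_i$ are generic complete intersection surfaces. Suppose that the $u_i$ are generic over an algebraically closed field $\FF$ over which $D$ and all $S_i$ are defined. If $\xi\subseteq\bigsqcup_i(D\cap C_i)$ is a subscheme with $h^0(\sI_\xi(D))\ge m$, then $\xi$ has length at most $h^0(D)-m$.
\end{Lem}

\begin{proof}
Otherwise, after shrinking $\xi$, its length is $h^0(D)-m+1\le\eta$. The system $W:=H^0(\sI_\xi(D))$ has no fixed divisor, by the minimality of $\gamma$. Two general members meet in codimension two, in a scheme of degree at most $\gamma^2$. By Lemma \ref{proper}, $W$ has no base curve on any $S_i$.

Each point of $\xi$ is a generic point of a component $T$ of some $D\cap S_i$, and $C_i$ is transverse to $T$ there. Choose \'etale coordinates $(z,v)$ on $S_i$ over $\FF$ with $T=\{z=0\}$. The corresponding component of $\xi$ is given by
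$$
z^\mu=0,\qquad v=g(z)=g_0+g_1z+\cdots+g_{\mu-1}z^{\mu-1}.
$$
The total number of coefficients $g_j$ is the length of $\xi$, and $\xi$ imposes that many independent conditions on the $u_i$. Hence all these coefficients are algebraically independent over $\FF$.

Impose the components of $\xi$ one at a time. Let $U\subseteq H^0(D)$ be the subspace cut out by the earlier ones, and put $U_j:=\{t\in U\mid t(z,g(z))\equiv0\bmod z^j\}$. We claim that $U_j\ne U_{j+1}$ for $j<\mu$. This gives $\dim W\le m-1$, a contradiction.

Suppose that $U_j=U_{j+1}$. Extend $\partial_i:=\partial/\partial g_i$ to a derivation of $\Omega$ which kills $\FF$ and the coefficients of the earlier components. It acts on $U$, and for $t\in U_{j+1}$ we have
$$
(\partial_it)(z,g(z))+z^i\,\frac{\partial t}{\partial v}(z,g(z))\equiv0\mod z^{j+1}.
$$
If $(\partial t/\partial v)(z,g(z))$ had order $e\le j$, then $\partial_{j-e}t$ would lie in $U_j\setminus U_{j+1}$. So its order exceeds $j$, and $U_{j+1}$ is stable under $\partial_0$. Differentiating $t(0,g_0)=0$ repeatedly, we see that all $v$-derivatives of $t$ vanish at $(0,g_0)$. Thus $W\subseteq U_{j+1}$ vanishes on $T$, which is impossible.
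\end{proof}

\section{Syzygies of Secant Varieties and Their Degenerations}\label{secdeg}

In this section, we rewrite linear syzygies of $\Sigma_k$ in a form that survives degeneration. Let $V:=H^0(X,L_d)$ and $E:=V^\vee$, and regard points of $X$ as vectors in $E$ up to scalars. The forms of degree $m$ in $I(\Sigma_k)$ are those whose polarization $F$ satisfies $F(x,x,-)=0$ for all $x\in X$ (see \cite[Theorem 1.2]{SS}). Moreover, $K_{p,k+1}(\Sigma_k)$ is the kernel of the Koszul differential on $\A{p-1}V\otimes I(\Sigma_k)_m$. Put
$$
s:=r-p-k,
$$
so that $\A{p-1}V\simeq\A{s+m}E$. Then $K_{p,k+1}(\Sigma_k)$ is the space of symmetric $m$-linear maps $\Gamma\colon E^m\to\A{s+m}E$ such that
\begin{equation}\label{koszul}
\Gamma(x,x,-)=0~\text{ for $x\in X$},\qquad\sum_{i=0}^mv_i\wedge\Gamma(v_0,\ldots,\widehat{v_i},\ldots,v_m)=0~\text{ for $v_i\in E$}.
\end{equation}
Taking $v_0=v_1=x$ gives $x\wedge\Gamma(x,-)=0$.

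\medskip

Consider a finite rooted tree whose vertices $\alpha$ are labelled by generic complete intersections $Z_\alpha$. The root is $X$, every other $Z_\alpha$ is cut out in its parent by a section $u_\alpha\in H^0(X,MH)$, and the \emph{equations} $u_\alpha$ are jointly generic over $\kk$.

\begin{Def}
A \emph{configuration} $\sC$ is a nonempty set of vertices of such a tree, called \emph{pieces}, each having a \emph{degree} $d_\alpha$ and a \emph{weight} $w_\alpha$. It consists of \emph{top} pieces, which are either the root or some children of a single vertex, and of some of their descendants. It contains the parent of each piece that is not a top piece. Its \emph{dimension} is that of the top pieces. It has \emph{level} $\ell$ if $d_\alpha\ge\ell$ for its curves and $d_\alpha\in\{\ell,\ell+M\}$ for its other pieces.
\end{Def}

Levels are always assumed to be large in terms of $X,H,P,k,M$. Put $E_\alpha:=H^0(Z_\alpha,L_{d_\alpha})^\vee$ and $E_\sC:=\bigoplus_\alpha E_\alpha$. A point $x\in Z_\alpha$ gives a vector $x^\alpha\in E_\alpha$ up to scalars.

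\begin{Def}\label{class}
A \emph{class} on $\sC$ is a symmetric $m$-linear map $\Gamma\colon E_\sC^m\to\A{}E_\sC$ with the following properties.
\begin{enumerate}
\item If $m_\alpha$ of the arguments lie in $E_\alpha$, where $\sum m_\alpha=m$, then the value lies in $\bigotimes_\alpha\A{w_\alpha+m_\alpha}E_\alpha$.
\item $\Gamma(x^\alpha,x^\alpha,-)=0$ for $x\in Z_\alpha$.
\item If $\alpha,\beta$ are equal, are parent and child, or are siblings, then $v\wedge\Gamma(v,-)=0$ for all $x\in Z_\alpha\cap Z_\beta$ and $v\in\langle x^\alpha,x^\beta\rangle$.
\end{enumerate}
A class is \emph{full} if its restriction to $E_\alpha^m$ is nonzero for every $\alpha$.
\end{Def}

Thus a syzygy is a class on the configuration whose only piece is $X$, with degree $d$ and weight $s$. A full class induces a full class on any subconfiguration: restrict the arguments, and contract each omitted factor $\A{w_\alpha}E_\alpha$ with a general element of $\A{w_\alpha}H^0(X,L_{d_\alpha})$. We always take these elements to be defined over $\kk$. The weights of a full class are nonnegative, since $\Gamma(x_1^\alpha,\ldots,x_m^\alpha)$ is divisible by $x_1^\alpha\wedge\cdots\wedge x_m^\alpha$.

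\medskip

To \emph{split} a piece $\alpha$ of dimension at least two is to add a new child $Y=Z_\alpha\cap\{u=0\}$ of degree $d_\alpha$ and some weight $a$, and to replace $(d_\alpha,w_\alpha)$ by $(d_\alpha-M,w_\alpha-a)$.

\begin{Lem}\label{split}
Let $\Gamma$ be a nonzero class on $\sC$, and let $\alpha$ be a piece of dimension at least two. Then $\Gamma$ degenerates to a nonzero class $\Gamma^a$ on a splitting of $\alpha$. The two new weights are at most $w_\alpha+m$.
\end{Lem}

\begin{proof}
The subspace $E_0:=H^0(Y,L_{d_\alpha})^\vee$ of $E_\alpha$ has quotient $E':=H^0(Z_\alpha,L_{d_\alpha-M})^\vee$. Choose a splitting $E_\alpha=E_0\oplus E'$. In local trivializations, $x^\alpha=(x^0,u(x)x')$, where $x'\in E'$ is the vector of $x$, and $x^0$ is the vector of $x$ in $E_0$ when $x\in Y$. Let $g_\tau$ act by $\tau$ on $E_0$ and trivially on the other summands of $E_\sC$. Write $g_\tau\cdot\Gamma=\sum_{j\ge a}\tau^j\Gamma^j$ with $\Gamma^a\ne0$. Then $\Gamma^a$ has weights $a$ and $w_\alpha-a$ on $E_0$ and $E'$, and both are at least $-m$.

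If $\Gamma$ satisfies one of the equations in Definition \ref{class} at vectors $v_\tau$, then $\Gamma^a$ satisfies it at $\lim_{\tau\to0}g_\tau v_\tau$. For $x\notin Y$ we have $g_\tau x^\alpha\to u(x)x'$. This gives all conditions not involving the new child. For $x\in Y$, the line through $x^\alpha=x^0$ is fixed. This gives the conditions on the new child and between it and its siblings. Finally, let $y\in Y$ and let $c$ be a scalar. Take an arc $x(\tau)$ through $y$ with $u(x(\tau))=c\tau$. Then $\tau^{-1}g_\tau x(\tau)^\alpha\to y^0+cy'$, which gives the condition between the new child and its parent.
\end{proof}

To see that the limit is full, we use the following form of Green's vanishing theorem \cite[Theorem 3.a.1]{Green}.

\begin{Lem}\label{green}
Let $T$ be an irreducible variety, and let $\varphi\colon T\to F$ and $\Phi\colon T\to\A{}F$ be morphisms to a vector space and its exterior algebra, with $\varphi\wedge\Phi=0$. Suppose that the values of $\varphi$ span $F'\subseteq F$ and that those of $\Phi$ span a space of dimension at most $b\le\dim F'$. Then all values of $\Phi$ lie in the ideal generated by $\A{\dim F'-b+1}F'$.
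\end{Lem}

\begin{proof}
For general $z_1,\ldots,z_b\in T$, each $\Phi(z)$ is a linear combination of the $\Phi(z_i)$. Hence $\Phi(z)\wedge\varphi(z_1)\wedge\cdots\wedge\varphi(z_b)=0$, and so $\Phi(z)\wedge\A{b}F'=0$.
\end{proof}

Call two distinct pieces \emph{adjacent} if they are parent and child, or are top pieces of dimension at least two. A configuration of dimension at least two is connected under adjacency. We call it \emph{light} if, for all adjacent $\alpha,\beta$,
$$
w_\alpha,\,w_\beta\le2\gamma M^{n-t-1}\ell^t/t!,\qquad\text{where }t:=\dim(Z_\alpha\cap Z_\beta)\ge1.
$$

\begin{Prop}\label{propagate}
Let $\sC$ be a light configuration of dimension at least two and of large level $\ell$. Let $A=0$ or $A\in\sD$. Let $\Psi_\alpha\in H^0(Z_\alpha,L_{d_\alpha}+A)\otimes\A{}E_\sC$ be sections all of whose monomials have at most $w_\beta+m$ factors from each $E_\beta$. Suppose that
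$$
x^\alpha\wedge\Psi_\alpha(x)=0~\text{ on $Z_\alpha$},\qquad x^\alpha\wedge\Psi_\beta(x)+x^\beta\wedge\Psi_\alpha(x)=0~\text{ on $Z_\alpha\cap Z_\beta$}
$$
for all pieces $\alpha$ and all adjacent pairs $\alpha,\beta$, respectively. If one $\Psi_\beta$ is zero, then all are. In particular, every nonzero class on $\sC$ is full.
\end{Prop}

\begin{proof}
Let $\Psi_\beta=0$, let $\alpha$ be adjacent to $\beta$, and put $T:=Z_\alpha\cap Z_\beta$. For $x\in T$, the element $\Psi_\alpha(x)$ is killed by the plane $\langle x^\alpha,x^\beta\rangle$. Apply Lemma \ref{green} to the family of these planes. If $\Psi_\alpha|_T\ne0$, it gives
$$
w_\alpha+w_\beta+2m>h^0(T,L_{d_\alpha})+h^0(T,L_{d_\beta})-h^0(T,L_{d_\alpha}+A)\ge hM^{n-t}\ell^t/t!-O(\ell^{t-1}).
$$
This contradicts lightness, as $Mh>8\gamma$. So $\Psi_\alpha|_T=0$. If $T\ne Z_\alpha$, then $T$ is a divisor of class $MH$ in $Z_\alpha$, and $\Psi_\alpha$ is divisible by its equation. If $\Psi_\alpha\ne0$, then Lemma \ref{green} on $Z_\alpha$ gives
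$$
w_\alpha+m>h^0(Z_\alpha,L_{d_\alpha})-h^0(Z_\alpha,L_{d_\alpha-M}+A)\ge(Mh-\gamma)M^{n-t-1}\ell^t/t!-O(\ell^{t-1}),
$$
again a contradiction. For the last assertion, take $A=0$ and $\Psi_\alpha(x)=\Gamma(x^\alpha,v_2,\ldots,v_m)$. We can then move the arguments of a nonzero value of $\Gamma$ into any given $E_\alpha$, one at a time.
\end{proof}

\section{Symmetric Products and Divisors}\label{secsym}

In this section, we extract a divisor on $X$ from a class. For a smooth curve $C$, let $C^{(a)}$ be its $a$-th symmetric product. A line bundle $L$ on $C$ gives line bundles $S_L$ and $N_L$ on $C^{(a)}$, with sections $S^aH^0(L)$ and $\A{a}H^0(L)$, such that $N_L\otimes S_{L'}=N_{L+L'}$. The bundle $N_L$ has no higher cohomology when $H^1(L)=0$ (see \cite[Lemma 3.1]{CKP}). For $\deg L\gg0$, evaluation at $D_0\in C^{(a)}$ is a generator $\sigma_{D_0}\in\A{a}H^0(L)^\vee$ of the determinant of the span of $D_0$.

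Let $\sC$ be a configuration. Declare a nonempty set of its curves $C_i$, with $0\le w_i\le\delta$, to be \emph{long}, and call all other pieces \emph{short}. Put
$$
B:=\prod_{i\text{ long}}C_i^{(w_i)},\qquad N:=\mathop{\boxtimes}_{i\text{ long}}N_{L_{d_i}},\qquad F:=\bigoplus_{\alpha\text{ short}}E_\alpha.
$$
For an $m$-tuple $\iota$ of pieces, let $T_\iota:=\prod_lZ_{\iota_l}$. We write $\Gamma_\iota(x_1,\ldots,x_m):=\Gamma(x_1^{\iota_1},\ldots,x_m^{\iota_m})$, and $\mathbf{x}_\iota$ for the wedge product of those $x_l^{\iota_l}$ for which $\iota_l$ is long.

\begin{Prop}\label{localize}
There is a coherent sheaf $\sG$ on $B$, defined over the field generated by the equations and independent of the degrees of the long curves, such that the following hold when these degrees are large.
\begin{enumerate}
\item The space of classes on $\sC$ is dual to $H^0(B,\sG\otimes N)$.
\item Suppose that $G\in H^0(C_i^{(w_i)},S_{eH})$ annihilates $\sG$. For every class $\Gamma$ and all $v_l\in F$, the contraction of $\Gamma(v_1,\ldots,v_m)$ with $G\cdot H^0(N_{L_{d_i-e}})$ is zero.
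\item For each point $(D_i)\in\Supp\sG$, there is a nonzero class of the form
$$
\Gamma_\iota=\mathbf{x}_\iota\wedge\sigma\wedge f_\iota,\qquad\sigma:={\textstyle\bigwedge_i}\sigma_{D_i},
$$
where $f_\iota$ has values in $\A{}F$ and is regular except for poles bounded by $D_i$ in each variable on $C_i$.
\end{enumerate}
How large the degrees must be depends only on the shape of the tree, the weights, and the degrees of the short pieces.
\end{Prop}

\begin{proof}
Let $T$ be a reduced projective scheme with a vector bundle $\sV$, and with a family $\xi_i$ of effective divisors of degree at most $m$ on each long curve. Let $Q_i$ be the bundle on $T$ with fibers $E_i/\langle\xi_i\rangle$. Let $J$ be the line bundle on $T\times B$ obtained by pulling back the sum of the incidence divisors $\{\xi_i\cap D_i\ne\emptyset\}$. By \cite[Lemma 3.3]{CKP} and base change, the derived pushforward of $N\otimes J^{-1}$ to $T$ is the subbundle $\bigotimes_i\A{w_i}Q_i^\vee$ of $H^0(N)\otimes\sO_T$. Put $\sK:=R\operatorname{pr}_{B,*}(\sV\otimes J)$. Serre duality along $B$ and Fujita vanishing give
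\begin{equation}\label{dual}
H^0\big(T,\sV\otimes{\textstyle\bigotimes_i}\A{w_i}Q_i\big)=\mathbf{H}^{\dim B}(B,\sK\otimes\omega_B\otimes N^{-1})=H^0\big(B,\mathscr{H}^0(\sK^\vee)\otimes N\big)^\vee.
\end{equation}
These identifications commute with pullback in $T$ and with maps of the bundles $\sV$. They also commute with enlarging $\xi_i$, which multiplies $J$ by an incidence divisor. Since $\mathscr{H}^0(\sK^\vee)$ is the top cohomology sheaf of $\sK^\vee$, its fiber at $b=(D_i)$ is dual to $H^0(T,\sV\otimes J_b)$. An element $f$ of this space corresponds under (\ref{dual}) to the section $\sigma\cdot f$.

Now let $\Gamma$ be a class. In the long variables, $\Gamma_\iota$ is killed by each $x_l^{\iota_l}$ and vanishes on the diagonals. This says that $\Gamma_\iota=\mathbf{x}_\iota\wedge\beta_\iota$ for a unique section $\beta_\iota$ as in (\ref{dual}). Here $T=T_\iota$, the divisor $\xi_i$ is the sum of the variables on $C_i$, and $\sV$ is a graded piece of $\A{}F$ tensored with the line bundles $L_{d_\alpha}$ of the short variables.

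The remaining conditions on $\Gamma$ are finitely many linear equations in the $\beta_\iota$, each built from the three operations above. This is clear for symmetry and for the conditions involving only short pieces. For a long curve $i$ and a short piece $\alpha$, or for two long curves $i,j$, condition (3) of Definition \ref{class} at a common point $x$ reads
$$
\beta_{(\alpha,\ldots)}=\pm x^\alpha\wedge\beta_{(i,\ldots)}\qquad\text{or}\qquad\beta_{(i,\ldots)}=\beta_{(j,\ldots)},
$$
after $x$ has been added to $\xi_i$, respectively to $\xi_i$ and $\xi_j$, wherever it is missing. So the space of classes is the kernel of a map induced by a morphism $\sK_0\to\sK_1$ between direct sums of complexes $\sK$. Put
$$
\sG:=\operatorname{coker}\big(\mathscr{H}^0(\sK_1^\vee)\longrightarrow\mathscr{H}^0(\sK_0^\vee)\big).
$$
Fujita vanishing gives (1). If all entries of $\iota$ are short, then the corresponding summand of $\mathscr{H}^0(\sK_0^\vee)$ is $H^0(T_\iota,\sV)^\vee\otimes\sO_B$, and its multiples by $G$ map to zero in $\sG$. This gives (2). A nonzero functional on the fiber of $\sG$ at $(D_i)$ gives (3). Finally, two configurations with the same numerical data are conjugate under $\operatorname{Aut}(\Omega/\kk)$, which proves the last assertion.
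\end{proof}

For $D\in\sD$ and a piece $\alpha$ of codimension $c$, put $t_\alpha(D):=\nabla^c\chi_D(d_\alpha)$.

\begin{Prop}\label{holes}
In Proposition \ref{localize}, assume either that $\sC$ is light of dimension at least two, or that all its pieces are long curves. Let $(D_i)\in\Supp\sG$, and let $C_0$ be a long curve. Then $h^0(C_0,D_0)\ge m$, so that $D:=\tilde D_0\in\sD$.

Let $I$ be a set of pieces. Suppose that the equations of the curves in $I$ are generic over a field over which $D$ and the equations of all vertices of dimension at least two are defined. Then
$$
\sum_{\alpha\in I}\big(t_\alpha(D)-w_\alpha\big)\le h^0(D)-m.
$$
\end{Prop}

\begin{proof}
Let $\Gamma$ be a class as in Proposition \ref{localize} (3).

\smallskip\noindent\emph{Step 1.} We show that $f_{(0,\ldots,0)}\ne0$. In dimension at least two this is Proposition \ref{propagate}. In dimension one, fix general values of $m-1$ of the variables. We get functions $f_i\in H^0(C_i,\sO(D_i))$ with $f_i=f_j$ at the points of $C_i\cap C_j$ outside $D_i\cup D_j$. There are $M^nh>8\delta$ intersection points. At most $4\delta$ of them lie on $D_i$, $D_j$ or the poles of $\tilde f_i,\tilde f_j$. As $\tilde f_i-\tilde f_j$ has at most $2\delta$ poles on $C_i$, it vanishes on $C_i$. Therefore
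\begin{equation}\label{nodes}
\tilde f_i=\tilde f_j.
\end{equation}
So here too we can move the variables to $C_0$ one at a time.

By symmetry of $\Gamma$, we have $f_{(0,\ldots,0)}\in\A{m}H^0(C_0,\sO(D_0))\otimes\A{}F$. Hence $h^0(D_0)\ge m$. Put $U:=H^0(X,\sO_X(D))$, viewed as a space of rational functions. Lemma \ref{extension} extends $\sigma\wedge f_{(0,\ldots,0)}$ to a nonzero element
$$
\beta\in\A{m}U\otimes{\textstyle\bigotimes_\alpha}\A{w_\alpha}E_\alpha.
$$

\smallskip\noindent\emph{Step 2.} For general $y_2,\ldots,y_m\in C_0$, put
$$
\Psi_\alpha(x):=\Gamma(x^\alpha,y_2^0,\ldots,y_m^0)-x^\alpha\wedge y_2^0\wedge\cdots\wedge y_m^0\wedge\beta(x,y_2,\ldots,y_m).
$$
Since $\Psi_0=0$, all $\Psi_\alpha$ vanish, by Proposition \ref{propagate} with $A=D$ or by (\ref{nodes}). Thus $x^\alpha\wedge\beta(x,-)$ has no pole on $Z_\alpha$ for $\alpha\ne0$. This also holds for $\alpha=0$, because $x^0\wedge\sigma_{D_0}$ vanishes on $D_0$. Regarding $U$ now as a space of sections of $\sO_X(D)$, we obtain
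\begin{equation}\label{onD}
x^\alpha\wedge\beta(x,-)=0\quad\text{on the scheme }D\cap Z_\alpha.
\end{equation}

\smallskip\noindent\emph{Step 3.} Let $R_\alpha:=H^0(D\cap Z_\alpha,L_{d_\alpha})$, which has dimension $t_\alpha(D)$. The equations (\ref{onD}) involve only wedge products with the subspace $R_\alpha^\vee\subseteq E_\alpha$. Contract the factors $\alpha\notin I$. For $\alpha\in I$, choose a complement to $R_\alpha^\vee$, and take a nonzero coefficient of $\beta$ with respect to the exterior algebras of these complements. Using $\A{w}R_\alpha^\vee\simeq\A{t_\alpha(D)-w}R_\alpha$, we get
$$
0\ne\beta'\in\A{m}U\otimes{\textstyle\bigotimes_{\alpha\in I}}\A{e_\alpha}R_\alpha,\qquad e_\alpha\ge t_\alpha(D)-w_\alpha.
$$
By (\ref{onD}), $\beta'$ is killed by the map which removes one factor from $\A{m}U$ and one from $\A{e_\alpha}R_\alpha$, and multiplies them on $D\cap Z_\alpha$.

If $\alpha$ is a curve, put $\Delta_\alpha:=D\cap Z_\alpha$. Otherwise, let $\Delta_\alpha$ be the intersection of $D$ with finitely many curves in $Z_\alpha$, cut out by new equations generic over all previous data. With enough curves, $R_\alpha$ injects into $H^0(\Delta_\alpha,L_{d_\alpha})$. Put $\Delta:=\bigsqcup\Delta_\alpha$ and $e:=\sum e_\alpha$, and trivialize all line bundles on $\Delta$. Then $\beta'$ is a nonzero element of the kernel of
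$$
\A{m}U\otimes\A{e}\sO_\Delta\longrightarrow\A{m-1}U\otimes\A{e-1}\sO_\Delta\otimes\sO_\Delta.
$$
The kernel is stable under the commutative group $\sO_\Delta^\times$, so it contains an eigenvector.

The module $\A{j}(\Omega[z]/z^\mu)$ is cyclic over the ring of symmetric polynomials in $j$ variables, and is isomorphic to its dual. So its socle is the line $\A{j}(z^{\mu-j})$. As the power sums generate that ring, this is the only line stable under the units. Hence our eigenvector is $\beta_0\otimes\A{e}\mathfrak{a}$, where $\beta_0\in\A{m}U$ and $\mathfrak{a}\subseteq\sO_\Delta$ is an ideal of length $e$. Lying in the kernel then means that every contraction of $\beta_0$ to an element of $U$ annihilates $\mathfrak{a}$. These contractions span a space of dimension at least $m$. They vanish on the subscheme of length $e$ defined by the annihilator of $\mathfrak{a}$. Lemma \ref{position} gives $e\le h^0(D)-m$.
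\end{proof}

\section{Proof of Main Theorem}\label{secproof}

We keep the notation of the previous sections.

\subsection*{Vanishing}
Let $\Gamma\in K_{p,k+1}(\Sigma_k)$ be nonzero, with $d\gg0$. We shall find $D\in\sD$ such that
\begin{equation}\label{goal}
s\ge\chi_D(d)-h^0(D)+m.
\end{equation}
Since $s=r-p-k$ and $\chi_D(d)=r+1-h^0(L_d-D)$, this is the inequality $p\le h^0(D)+h^0(L_d-D)-2k-3$.

The \emph{excess} of a piece $\alpha$ of codimension $c$ is $w_\alpha-\nabla^c\chi_*(d_\alpha)$. It is additive under splitting. A piece is \emph{deficient} if its excess is negative. The \emph{deficit} of a configuration is minus the sum of its negative excesses. Put
$$
c_0:=\eta+\rho\delta.
$$
A configuration is \emph{admissible} if it carries a full class, its curves have excess at most $0$, and its other pieces have excess at most $2c_0$. By (\ref{hilb}), an admissible configuration of large level is light. So is any splitting of a piece of degree $\ell+M$ as in Lemma \ref{split}. We take all levels so large that
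\begin{equation}\label{large}
\nabla^c\chi_D(d')\ge\nabla^c\chi_*(d'),\qquad\chi_D(d')-\chi_*(d')>\eta~\text{ if $\chi_D-\chi_*$ is not constant}
\end{equation}
for all $D\in\sD$, all $c$ and all $d'\ge\ell$.

\begin{Rmk}\label{gap}
Fix $q$ and $\ell_0$, and consider admissible configurations with at most $q$ pieces and level in $[\ell_0,\ell_0+M)$. Put $b_0:=\ell_0+2M$. Choose $b_{i+1}>b_i$ so that Proposition \ref{localize} applies whenever the short degrees are at most $b_i$ and the long degrees exceed $b_{i+1}$. For some $i\le q$, no degree lies in $(b_i,b_{i+1}]$, and we declare the curves of degree greater than $b_i$ to be long. Thus the proposition applies as soon as some curve has degree greater than $b_{q+1}$, and all such curves are long. Up to $\operatorname{Aut}(\Omega/\kk)$, only finitely many sheaves $\sG$ arise in this way.
\end{Rmk}

\begin{Lem}\label{small}
Let $\sC$ be admissible. Suppose either that $\sC$ has dimension one and large level, or that its level lies in a fixed interval $[\ell_0,\ell_0+M)$ and it has a curve of large degree. Then its deficit is at most $c_0$.
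\end{Lem}

\begin{proof}
Otherwise, some set of at most $c_0+1$ deficient pieces has total deficit greater than $c_0$. Keep only these pieces, one curve of large degree, and their ancestors in $\sC$. By Remark \ref{gap}, Propositions \ref{localize} and \ref{holes} apply and give $D\in\sD$. Since $D$ is defined over a field of transcendence degree at most $\rho$, the genericity hypothesis of Proposition \ref{holes} holds after we omit at most $\rho$ curves. Each of them has excess at least $-\delta$. By (\ref{large}), the total deficit is at most $\eta+\rho\delta=c_0$, a contradiction.
\end{proof}

Starting with a configuration of level $\ell$, split the pieces of dimension at least two and degree $\ell+M$, one at a time, by Lemma \ref{split}. Whenever the new child has positive excess, \emph{discard} it by passing to a subconfiguration. When no such piece is left, the configuration has level $\ell-M$, and we repeat. We stop when all pieces of dimension at least two have the same degree, lying in $[\ell_0,\ell_0+M)$. We call this process a \emph{reduction} to $\ell_0$.

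\begin{Prop}\label{reduction}
Let $1\le j\le n$. For admissible configurations $\sC$ of dimension $j$ and level $\ell$ with all excesses at most $c_0$, the following hold.
\begin{enumerate}
\item If $\ell\gg0$, then $\sC$ has deficit at most $c_0$.
\item Let $j\ge2$. Fix a large $\ell_0$ and an integer $R\ge1$. If $\ell\gg0$, then a reduction to $\ell_0$ stays admissible. Its final configuration has deficit at most $c_0$ and contains $R$ curves of degree at least $\ell/2$.
\end{enumerate}
\end{Prop}

\begin{proof}
We use induction on $j$. The case $j=1$ is Lemma \ref{small}. Let $j\ge2$, and take $\ell_0$ so large that (1) holds in smaller dimensions for all levels at least $\ell_0$. We claim that at every stage the configuration is admissible, and that for each piece $\alpha$:
\begin{itemize}
\item[$(*)$] the children of $\alpha$ that were created and kept have excesses at creation summing to at least $-c_0$.
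\end{itemize}
Given $(*)$, the excess of a piece never rises by more than $c_0$ in total. So the original pieces have excess at most $2c_0$, and the created ones at most $c_0$.

Assume the claim up to some stage, and split $\alpha$. The result is light, so the limit class is full by Proposition \ref{propagate}. It stays full if the new child is discarded. The created and kept children of $\alpha$, with their descendants, form an admissible configuration of dimension less than $j$ with all excesses at most $c_0$. Its deficit is at most $c_0$ by induction. The excess of a child at creation is the sum of the present excesses in its subtree and of some discarded positive ones. This proves $(*)$, and hence the claim.

Final weights are nonnegative, so final excesses are bounded below in terms of $\ell_0$. By $(*)$, the number of discarded children of any one piece is therefore at most a constant $c_1$ independent of $\ell$. So at least $R$ of its first $c_1+R$ children are kept. Descending from a top piece, we find $R$ kept curves of degree at least $\ell-nM(c_1+R+1)\ge\ell/2$. Lemma \ref{small} now bounds the final deficit, which proves (2). The deficit does not decrease under splitting or discarding, so (1) follows.
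\end{proof}

We return to the syzygy $\Gamma$. We may assume that $s\le\chi_*(d)$, since otherwise (\ref{goal}) is clear. Apply Proposition \ref{reduction} (2) to the single piece $X$. Let $\sC$ be the final configuration and $\Gamma'$ its full class. Let $I$ consist of the root and the deficient pieces of $\sC$, of which there are at most $c_0$. All other final or discarded pieces have nonnegative excess. If $d'$ is the final degree of the root, then (\ref{large}) gives
$$
\sum_{\alpha\in I}\big(t_\alpha(D)-w_\alpha\big)\ge\chi_*(d)-s+\chi_D(d')-\chi_*(d')\qquad\text{for all }D\in\sD.
$$
It is therefore enough to find $D\in\sD$ with
\begin{equation}\label{goal2}
\sum_{\alpha\in I}\big(t_\alpha(D)-w_\alpha\big)\le h^0(D)-m.
\end{equation}
Indeed, $\chi_D-\chi_*$ is then constant by (\ref{large}), and (\ref{goal}) follows.

\medskip

Let $\mathbf{u}$ be the list of coefficients of the equations of the deficient curves. Let $\FF$ be the algebraic closure of the field generated by all other equations used in the reduction. Fix an integer $R$, to be specified below. As $d\gg0$, there are $R$ curves $C_\kappa$ in $\sC$ of weight $\delta$ and degree $d_\kappa\ge d/2$. They are defined over $\FF$. For each $\kappa$, apply Remark \ref{gap} to the subconfiguration formed by $I$, $C_\kappa$ and their ancestors. We obtain a sheaf $\sG_\kappa$ defined over $\FF(\mathbf{u})$. Let $W_\kappa\subseteq C_\kappa^{(\delta)}$ be the projection of its support.

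If some $W_\kappa$ contains an $\FF$-point $D_\kappa$, then $D=\tilde D_\kappa$ is defined over $\FF$ by Lemma \ref{extension}. Since $\mathbf{u}$ is generic over $\FF$, Proposition \ref{holes} gives (\ref{goal2}). \emph{So suppose that no $W_\kappa$ has an $\FF$-point.} We derive a contradiction.

\smallskip\noindent\emph{Step 1: annihilators.} The functions on $C_\kappa^{(\delta)}$ that annihilate $\sG_\kappa$ form an ideal sheaf with zero locus $W_\kappa$. By Remark \ref{gap}, its twist by $S_{eH}$ is globally generated for some $e\ge1$ independent of $\kappa$, $R$ and $d$. Clear the denominators of a set of generators, multiply them by widely separated powers of one coordinate of $\mathbf{u}$, and add. We get
$$
G_\kappa(\mathbf{u})\in H^0(C_\kappa^{(\delta)},S_{eH})_\FF\otimes_\FF\FF[\mathbf{u}]
$$
which annihilates $\sG_\kappa$, and whose value at each $\FF$-point is a nonzero polynomial. Hence, for general $\FF$-values $\mathbf{u}_0,\ldots,\mathbf{u}_\delta$ of $\mathbf{u}$, the sections $G_\kappa(\mathbf{u}_0),\ldots,G_\kappa(\mathbf{u}_\delta)$ have no common zero, for every $\kappa$. Put $i:=\lfloor d/(4e(\delta+1))\rfloor$. The Koszul complex of their $i$-th powers, twisted by $N_{L_{d_\kappa}}$, is exact, and its terms have no higher cohomology. Thus
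\begin{equation}\label{span}
\A{\delta}H^0(C_\kappa,L_{d_\kappa})=\sum_{j=0}^\delta G_\kappa(\mathbf{u}_j)^i\cdot H^0(N_{L_{d_\kappa-ie}}).
\end{equation}

\smallskip\noindent\emph{Step 2: the degree of $\Gamma'$ in $\mathbf{u}$.} Attach a section $g_\alpha\in H^0(X,(d-d_\alpha)H)$ to each piece during the reduction. The root starts with $1$. When $\alpha$ is split along $u=0$, the child receives $g_\alpha$, and the section of $\alpha$ becomes $ug_\alpha$. For each final or discarded piece take $\phi_\alpha\in\A{w_\alpha}H^0(X,L_{d_\alpha})$, with $w_\alpha+m$ in place of $w_\alpha$ at the root. For a discarded piece, take the element that was used to contract it. For $x_1,\ldots,x_m\in X(\kk)$, regarded as points of the root, we have
\begin{equation}\label{formula}
\Theta:=\big\langle\Gamma(x_1,\ldots,x_m),\,{\textstyle\bigwedge_\alpha}g_\alpha\phi_\alpha\big\rangle=c\,\big\langle\Gamma'(x_1,\ldots,x_m),\,{\textstyle\bigotimes_{\alpha\in\sC}}\phi_\alpha|_{Z_\alpha}\big\rangle.
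\end{equation}
Here $g_\alpha$ multiplies every factor of $\phi_\alpha$, and $c\ne0$ does not depend on the $\phi_\alpha$. This is checked one splitting at a time. In the notation of Lemma \ref{split}, an element $\phi\wedge u\phi'$ with $\phi$ of exterior degree $a$ kills all terms with more than $a$ factors from $E_0$. So only $\Gamma^a$, with no argument in $E_0$, contributes.

As $\Gamma'$ is full, we can fix the $x_l$ and all $\phi_\alpha$ other than the $\phi_\kappa$, defined over $\kk$, so that $\Theta$ is a nonzero multilinear form in the $\phi_\kappa\in\A{\delta}H^0(C_\kappa,L_{d_\kappa})$. By the first expression in (\ref{formula}), $\Theta=\Theta(\mathbf{u})$ is polynomial in $\mathbf{u}$ with coefficients over $\FF$. The number of factors in which the equation of a given curve occurs is at most $m$ plus the weight of its parent surface just after the curve was created. That weight is $O(d)$ by admissibility and (\ref{hilb}). There are at most $c_0$ deficient curves, so
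$$
\deg_{\mathbf{u}}\Theta\le c_2d
$$
for a constant $c_2$ independent of $R$ and $d$. We choose $R>8e(\delta+1)^2c_2$.

\smallskip\noindent\emph{Step 3: the contradiction.} By (\ref{span}), there are indices $j_\kappa$ and sections $\psi_\kappa$ over $\FF$ such that the polynomial
$$
\theta(\mathbf{u}):=\Theta(\mathbf{u})\big({\textstyle\bigotimes_\kappa}G_\kappa(\mathbf{u}_{j_\kappa})^i\psi_\kappa\big)\in\FF[\mathbf{u}]
$$
is nonzero. Its degree is at most $c_2d$. By (\ref{formula}) and Proposition \ref{localize} (2), $\Theta(\mathbf{u})$ vanishes whenever some $\phi_\kappa$ is a multiple of $G_\kappa(\mathbf{u})$. Therefore
$$
\theta(\mathbf{u})=\Theta(\mathbf{u})\big({\textstyle\bigotimes_\kappa}(G_\kappa(\mathbf{u}_{j_\kappa})-G_\kappa(\mathbf{u}))^i\psi_\kappa\big).
$$
Some index $j$ equals $j_\kappa$ for at least $R/(\delta+1)$ values of $\kappa$. So $\theta$ vanishes at $\mathbf{u}_j$ to order at least $iR/(\delta+1)>c_2d$. This is impossible, and (\ref{goal}) is proved.

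\subsection*{Nonvanishing}
This is the construction of \cite[Appendix]{Green} and \cite{SV}, written in the form (\ref{koszul}). Let $a:=h^0(A)\ge m$ and $b:=h^0(L_d-A)\ge m$. Choose a basis $t_1,\ldots,t_a$ of $H^0(A)$ with $t_1$ general, and a general $\tau\in H^0(L_d-A)$. The moving parts of the divisors of $t_1$ and $\tau$ have no common component. Hence $\tau t_2,\ldots,\tau t_a$ are independent in $\overline V:=V/t_1H^0(L_d-A)$. Let $\sigma$ generate $\det\overline V^\vee\subseteq\A{r+1-b}E$, and put
$$
\beta(x_1,\ldots,x_m):=\sum_{|J|=m}\operatorname{sgn}(J,J^c)\,\det\Big(\frac{t_j}{t_1}(x_l)\Big)_{j\in J,\,l}\cdot\big({\textstyle\bigwedge_{j\notin J}}\tau t_j\big)\,\lrcorner\,\sigma,\qquad\Gamma:=x_1\wedge\cdots\wedge x_m\wedge\beta.
$$
On the divisor $t_1(x_1)=0$ we have $x_1\wedge\sigma=0$. By Laplace expansion, $t_1(x_1)\,x_1\wedge\beta$ is there a combination of determinants of size $m+1$ in which the column of $x_1$ occurs twice. So $\Gamma$ has no poles, and it is a symmetric $m$-linear map that vanishes on the diagonals.

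Only the sets $J$ containing $1$ contribute to $\beta$. Their terms are independent, and $b\ge m$, so $\Gamma\ne0$. Each of their determinants has a row of ones. Thus $\sum_i(-1)^i\beta(x_0,\ldots,\widehat{x_i},\ldots,x_m)=0$, which gives the second condition in (\ref{koszul}). The exterior degree of $\Gamma$ is $r+1-a-b+2m$. Hence $K_{p,k+1}(\Sigma_k)\ne0$ for $p=a+b-2k-3$, and so for all smaller $p\ge1$.

By (\ref{goal}), no decomposition gives more than the best one with $A=\sO_X(D)$ and $D\in\sD$. This completes the proof of Theorem \ref{main}.\qed

\section{Complements and Questions}\label{secq}

In this section, we record some consequences of Theorem \ref{main} and the problems that it leaves open.

\begin{Cor}\label{cor}
For $d\gg0$, we have
$$
r-p_k(L_d)=\min_{D\in\sD}\big\{\chi_D(d)-h^0(D)\big\}+2k+2.
$$
This is a polynomial in $d$ with leading term $d_{k+1}(X,H)\,d^{n-1}/(n-1)!$. Moreover, $p_{k+1}(L_d)\le p_k(L_d)-2$, with equality if and only if the maximum in Theorem \ref{main} is attained by a line bundle $A$ with $h^0(A)\ge k+3$ and $h^0(L_d-A)\ge k+3$.
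\end{Cor}

\begin{proof}
The formula restates the theorem. The minimum is taken over finitely many polynomials, all with the stated leading term. The last assertion follows by comparing the maxima for $k$ and $k+1$.
\end{proof}

\begin{Ex}
Let $X=\nP^1\times\nP^1$ and $L=\sO(d,d+c)$, with $c\ge0$ fixed and $d\gg0$. For $k=1$, the competing line bundles of least degree are $\sO(1,1)$, $\sO(0,2)$ and $\sO(2,0)$. We get
$$
p_1(L)=d(d+c)+\max\{c,2\}-3.
$$
The longest syzygies come from $\sO(1,1)$ when $c\le2$ and from $\sO(0,2)$ when $c\ge2$. The two candidates differ only in the constant term.
\end{Ex}

\begin{Ex}
Let $(X,\Theta)$ be a principally polarized abelian variety of dimension $n\ge2$ and Picard number one, and put $a:=\lceil(k+2)^{1/n}\rceil$. Then
$$
p_k(d\Theta)=a^n+(d-a)^n-2k-3\qquad\text{for }d\gg0.
$$
The translates of $\Theta$ have smaller degree and move in an $n$-dimensional family, but they do not lengthen the linear strand.
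\end{Ex}

\begin{Ex}
Let $X$ be a K3 surface with $\operatorname{Pic}X=\mathbf{Z}H$ and $H^2=2g-2$. Let $a$ be the least positive integer with $a^2(g-1)\ge k$. Then
$$
p_k(dH)=(g-1)\big(a^2+(d-a)^2\big)+1-2k\qquad\text{for }d\gg0.
$$
\end{Ex}

Our proof uses Fujita vanishing, so it does not say how large $d$ must be.

\begin{problem}
Make Theorem \ref{main} effective. Decide whether there is a line bundle $L_0$, depending on $X$ and $k$, such that its formula holds whenever $L-L_0$ is nef.
\end{problem}

We have located the last nonzero group of the linear strand, but we have not described it.

\begin{Q}
Suppose that $X$ is regular. For $d\gg0$, is the last nonzero group $K_{p,k+1}(\Sigma_k)$ spanned by the determinantal syzygies constructed in Section \ref{secproof}?
\end{Q}

For curves, \cite{CKP} also determines where the rows $k+2\le q\le2k+2$ end. Our method relies on the description (\ref{koszul}), which is special to the linear strand.

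\begin{Q}
Where do the rows $q\ge k+2$ of the Betti table of $\Sigma_k$ end when $n\ge2$?
\end{Q}

\end{document}
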